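\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Sharp Error Estimates for Parabolic Homogenization]{Sharp Error Estimates for the Stochastic Homogenization of Uniformly Parabolic Equations}
\author{Claude}
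\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain rates which are optimal up to logarithms in the stochastic homogenization of fully nonlinear uniformly parabolic equations, assuming a finite range of dependence in time only. For every such operator, the approximate correctors converge at rate $\ve$, and solutions with a smooth limit converge at rate $\ve^{1/2}$. For smooth convex operators and smooth data, solutions converge at rate $\ve$. Examples show that none of these exponents can be raised. For Lipschitz data, we extend the algebraic estimate of Lin and Smart to this setting and prove the endpoint of their stochastic integrability.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a stationary random uniformly elliptic operator and let $U_T=U\times(0,T]$. We consider the problem
\begin{equation}\label{homeq}
\begin{cases}
u^{\ve}_{t}+F(D^{2}u^{\ve},x/\ve,t/\ve^{2})=0&\text{in }U_{T},\\
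u^{\ve}=g&\text{on }\partial_{p}U_{T},
\end{cases}
\end{equation}
and its homogenized limit
\begin{equation}\label{limeq}
\begin{cases}
u_{t}+\Fb(D^{2}u)=0&\text{in }U_{T},\\
u=g&\text{on }\partial_{p}U_{T}.
\end{cases}
\end{equation}
When $F$ has a finite range of dependence in space and time, Lin and Smart \cite[Theorem 1.1]{LS} proved that for each $p<d+2$ there is $\beta>0$ such that
\begin{equation}\label{LSrate}
\sup_{U_T}|u^\ve-u|\le C(1+\ve^{p}\mathcal X)\ve^{\beta},\qquad \EE[\exp\mathcal X]\le C.
\end{equation}
The exponent $\beta$ is small, is not explicit, and depends on the ellipticity. This is so even if $F$ is linear and $u$ is a polynomial. Here we find the optimal exponents when $u$ is regular. They depend on neither the dimension nor the ellipticity, and no decorrelation in space is needed.

\subsection{Background and Discussion}
Qualitative stochastic homogenization in nondivergence form goes back to Papanicolaou and Varadhan \cite{PV} and Yurinski\u{\i} \cite{Y} for linear equations. The fully nonlinear case is due to Caffarelli, Souganidis, and Wang \cite{CSW}. Logarithmic rates were found by Caffarelli and Souganidis \cite{CS} and, in spatio-temporal media, by Lin \cite{Lin}. Algebraic rates were found by Armstrong and Smart \cite{AS} and by Lin and Smart \cite{LS}. To our knowledge, these are still the best rates available for fully nonlinear equations.

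More is known for linear equations with time-independent coefficients. Armstrong and Lin \cite{AL} proved optimal corrector estimates in environments which satisfy a concentration inequality. For i.i.d.\ environments on $\ZZ^d$, Guo and Tran \cite{GT} obtained the rate $\ve$ for $d\ge3$. Guo, Sprekeler, and Tran \cite{GST} showed that the i.i.d.\ structure gives a still faster rate, and noted that $\ve$ is the expected optimal rate under a finite range of dependence. Under that hypothesis alone, the known exponents are again not explicit; see Armstrong, Fehrman, and Lin \cite{AFL}, and Huang and Ma \cite{HM} for degenerate coefficients. In divergence form, optimal rates under a spectral gap inequality are known for nonlinear elliptic equations \cite{FN} and for linear parabolic systems \cite{GX}. In smooth periodic media the optimal rate is in general $\ve$ \cite{KL,GTY}.

The strategy of \cite{AL,GT} combines a spectral gap inequality with a large-scale $C^{1,1}$ estimate. We have neither. A finite range of dependence does not provide a spectral gap, and nonconvex equations need not have $C^{1,1}$ solutions \cite{NV}. Our main observation is that, in the parabolic setting, a martingale in time and a $C^{1,\alpha}$ estimate are enough. Together they turn a rate $\ve^{\beta}$ for the correctors into the rate $\ve^{\beta+\alpha}$. However small $\alpha$ is, finitely many repetitions reach the exponent $1$.

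\subsection{Assumptions, and Statement of the Main Results}
Let $F:\Sd\times\RR^{d+1}\to\RR$ be a random continuous function. We do not display the sample point. We make the following assumptions.
\begin{itemize}
\item[(F1)] \emph{Finite Range of Dependence in Time}: For every $t$, the restrictions of $F(\cdot,y,s)$ to $\{s\le t\}$ and to $\{s\ge t+1\}$ are independent.
\item[(F2)] \emph{Stationarity}: The law of $F$ is invariant under translations of $\RR^{d+1}$.
\item[(F3)] \emph{Uniform Ellipticity}: Let $\MM^{+}(M)$ and $\MM^{-}(M)$ be the supremum and the infimum of $-\tr(aM)$ over $\la I\le a\le\La I$. Then
\[
\MM^{-}(M-M')\le F(M,z)-F(M',z)\le\MM^{+}(M-M').
\]
\item[(F4)] \emph{Boundedness and Regularity}: We have $|F(0,\cdot)|\le K_0$. There are a modulus $\omega_0$ and $\sigma>\frac12$ such that
\[
|F(M,z)-F(M,z')|\le\omega_0\big((1+|M|)|z-z'|^{\sigma}\big).
\]
\end{itemize}
The continuity condition in (F4) serves only to ensure the comparison principle, and no constant below depends on it. In \cite{LS}, (F2)--(F4) are assumed together with a stronger form of (F1):
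\begin{itemize}
\item[(F1$^*$)] The restrictions of $F$ to any two subsets of $\RR^{d+1}$ at parabolic distance at least $1$ are independent.
\end{itemize}
We set $\kappa=d+2$ if (F1$^*$) holds, and $\kappa=2$ otherwise. One of our results needs an additional hypothesis.
\begin{itemize}
\item[(F5)] \emph{Convexity and Smoothness}: $F$ is convex in $M$, or $F$ is concave in $M$. There are $K_1$ and $\sigma_1\in(0,1]$ such that
\begin{align*}
|D_MF(M,z)-D_MF(M',z)|&\le K_1|M-M'|,\\
|F(M,z)-F(M,z')|&\le K_1(1+|M|)|z-z'|^{\sigma_1}.
\end{align*}
\end{itemize}
Throughout, $U$ is bounded and satisfies a uniform exterior cone condition, and $g$ is Lipschitz.

\begin{thm}\label{main}
Assume \textup{(F1)--(F4)}, and let $u^\ve$ and $u$ solve \eqref{homeq} and \eqref{limeq}.
\begin{enumerate}
\item[(a)] Fix $M_0$. There are $\beta,c,C>0$, depending on $d,\la,\La,U_T$, and a random variable $\mathcal R\ge1$ with $\EE[\exp(c\mathcal R^{\kappa})]\le C$, such that
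\[
\sup_{U_T}|u^\ve-u|\le CM_0(\ve\mathcal R)^{\beta}
\]
whenever $\ve\le1$ and $K_0+\|g\|_{C^{0,1}(\partial_pU_T)}\le M_0$.
\item[(b)] Suppose that $u\in C^{2,\theta}(\overline{U_T})$ with $\theta\in(0,1]$. For $\ve\le\frac12$ and $N\ge|\log\ve|$,
\[
\PP\Big[\sup_{U_T}|u^\ve-u|>CN^{C}\ve^{\theta/(1+\theta)}\Big]\le e^{-N},
\]
where $C$ depends on $d,\la,\La,K_0,U_T,\theta$ and $\|u\|_{C^{2,\theta}}$.
\item[(c)] Suppose that \textup{(F5)} holds, $\partial U$ is $C^2$, and $D^2u$ is bounded in $U_T$. The last condition is automatic if $\partial U$ and $g$ are $C^3$. For $\ve\le\frac12$ and $N\ge|\log\ve|$,
\[
\PP\Big[\sup_{U_T}|u^\ve-u|>CN^{C}\ve\Big]\le e^{-N},
\]
where $C$ depends on $d,\la,\La,K_0,K_1,\sigma_1,U_T$ and $\sup|D^2u|$.
\end{enumerate}
\end{thm}

For $p<\kappa$ and $\beta\le1$ we have $(\ve\mathcal R)^\beta\le\ve^{\beta(1-p/\kappa)}(1+\ve^p\mathcal R^\kappa)$. Thus (a) contains \eqref{LSrate}, with $\mathcal X=c\mathcal R^{d+2}$. Parts (b) and (c) are the main improvement. All three rest on the following estimate, which requires no convexity or smoothness.

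\begin{thm}\label{corrthm}
Assume \textup{(F1)--(F4)}. Let $M\in\Sd$ and $R\ge2$, and let $w$ solve
\[
w_t+F(M+D^2w,x,t)=\Fb(M)\ \text{ in }Q_R,\qquad w=0\ \text{ on }\partial_pQ_R.
\]
There is $C=C(d,\la,\La)$ such that, for all $N\ge\log R$,
\[
\PP\Big[R^{-2}\sup_{Q_R}|w|>CN^C(K_0+|M|)R^{-1}\Big]\le e^{-N}.
\]
\end{thm}

The exponents in Theorem \ref{corrthm}, in (b) with $\theta=1$, and in (c) cannot be raised.

\begin{thm}\label{sharp}
Let $\la=\frac12$, $\La=2$, $K_0=1$ and $U_T=B_1\times(0,1]$.
\begin{enumerate}
\item[(i)] There is an $F$ satisfying \textup{(F1)--(F5)} for which, in Theorem \ref{corrthm} with $M=0$, we have $R^{-2}\EE|w(0,0)|\ge cR^{-1}$ for all large $R$.
\item[(ii)] Let $d\ge2$ and $g=\frac16x_2^3+x_2t$. For each small $\ve$ there is an $F$ satisfying \textup{(F1)--(F4)} for which $u=g$ and
$\EE\sup_{U_T}|u^\ve-u|\ge c\,\ve^{1/2}|\log\ve|^{-8}$.
\item[(iii)] Let $g=\frac16x_1^3+x_1t$. There is a linear $F$ satisfying \textup{(F1$^*$)} and \textup{(F2)--(F5)} for which $u=g$ and $(u^\ve-u)/\ve$ converges almost surely to a nonzero function.
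\end{enumerate}
\end{thm}

We do not optimize the powers of the logarithm, and the exponent in (a) is still not explicit. The operator in (ii) depends on $\ve$, so (ii) rules out a better exponent with constants as uniform as those in (b). That operator does not satisfy (F1$^*$), and we do not know whether (b) can be improved under (F1$^*$).

\subsection{Notation and Conventions}
We write $z=(x,t)$ and $Q_r(z)=B_r(x)\times(t-r^2,t]$, with $Q_r=Q_r(0)$. H\"older norms refer to the parabolic distance $\dist(z,z')=(|x-x'|^2+|t-t'|)^{1/2}$. The space $C^{2,\theta}(\overline{U_T})$ consists of restrictions of functions on $\RR^{d+1}$ for which $u,Du,D^2u,u_t$ are bounded and $D^2u,u_t\in C^{0,\theta}$. We write $a:M=\tr(aM)$ and $|M|^2=M:M$. An \emph{affine} function has the form $b_0+p\cdot x$, and a \emph{polynomial} has the form $b_0+p\cdot x+bt+\frac12x\cdot Mx$. We measure flatness by
\[
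\Ex(v,Q):=\inf_{l\text{ affine}}\ \sup_Q|v-l|.
\]

Probabilistic estimates involve a time horizon $S\ge3$. For a random variable $X$ and a number $b$, we write
\[
X\preceq b\quad\text{if}\quad\|X\|_{L^q(\PP)}\le C(q\log S)^Cb\ \text{ for all }q\ge1,
\]
where $C$ does not depend on $S$ or on the points and scales involved. Equivalently, $\PP[|X|>CN^Cb]\le e^{-N}$ for all $N\ge\log S$. Such bounds may be added, multiplied, raised to fixed powers and integrated. They also pass to the maximum of $CS^C$ random variables. We use these rules without comment.

Equations are understood in the viscosity sense. We use the following known facts; see \cite{CIL,IL} for (S1) and \cite{W,IS,CKS} for (S2)--(S4).
\begin{itemize}
\item[(S1)] Call a continuous operator $F$ \emph{admissible} if it satisfies (F3) and has the following property. If $v_1$ is a subsolution of $v_t+F(D^2v,z)=f_1$ and $v_2$ is a supersolution with right side $f_2$, where $f_1,f_2$ are continuous, then $\zeta=v_2-v_1$ satisfies $\zeta_t+\MM^+(D^2\zeta)\ge f_2-f_1$. Operators satisfying (F3) and (F4) are admissible. So are uniformly elliptic linear operators with locally H\"older coefficients. For admissible operators, the Cauchy--Dirichlet problem, the obstacle problem, and the Cauchy problem with bounded data are well posed. Their solutions are stable under locally uniform convergence of $F$, and hence measurable in $F$.
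\item[(S2)] \emph{ABP--Krylov--Tso estimate.} Let $V$ be a bounded cylinder in $\RR^n\times\RR$. If $\Psi_t+\MM^+(D^2\Psi)\ge-f$ in $V$ and $\Psi\ge0$ on $\partial_pV$, then $\sup\Psi_-\le C\|f\|_{L^{n+1}(\Gamma)}$. Here $\Gamma$ is the set of points $(x_0,t_0)$ at which $\Psi\le0$ and an affine function touches $\Psi$ from below in $V\cap\{t\le t_0\}$. By monotone approximation, $f\geq0$ may be bounded and upper semicontinuous.
\item[(S3)] \emph{Krylov--Safonov estimate.} If
\begin{equation}\label{pucci}
\zeta_t+\MM^-(D^2\zeta)\le f\quad\text{and}\quad\zeta_t+\MM^+(D^2\zeta)\ge-f
\end{equation}
with $f$ bounded, then $\zeta$ satisfies interior H\"older estimates. It satisfies global ones if its boundary values are H\"older and the exterior cone condition holds. We write $\gamma$ for a small H\"older exponent.
\item[(S4)] \emph{$C^{1,\alpha}$ estimate.} There is $\alpha_0(d,\la,\La)\in(0,1)$ such that, if $G:\Sd\to\RR$ satisfies (F3), $G(0)=0$, and $u_t+G(D^2u)=0$ in $Q_{1/2}$, then $\Ex(u,Q_r)\le Cr^{1+\alpha_0}\sup|u|$ for $r\le\frac14$.
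\item[(S5)] \emph{Quadratic expansions} \cite[Theorem 1.2]{D}. Let $G$ satisfy (F3), and let $u_t+G(D^2u)=0$ in $Q_1$ with $\sup|u|+|G(0)|\le1$. There is $p_0(d,\la,\La)\in(0,1)$ such that the following holds for each $K>0$. For all $z\in Q_{1/2}(0,-\frac14)$ outside a set of measure $CK^{-p_0}$, some polynomial $P$ satisfies $\sup_{Q_r(z)}|u-P|\le Kr^3$ for all $r\le\frac14$.
\item[(S6)] \emph{Integrability of the Hessian} (\cite{W}, \cite[Section 3]{D}). After decreasing $p_0$, every classical solution of \eqref{pucci} in $Q_2$ satisfies $\int_{Q_1}|D^2\zeta|^{p_0}\le C(\Ex(\zeta,Q_2)+\sup f)^{p_0}$.
\end{itemize}
Replacing $F(M,z)$ by $-F(-M,z)$ exchanges subsolutions and supersolutions. We often prove only one of two statements related in this way.

\subsection{Outline of the Method and the Paper}
In Section \ref{sec:cg} we define a coarse-grained operator $F_r$ and show that it controls solutions. The comparison argument there is a variant of those in \cite{CS,AS,LS}. In Section \ref{sec:Fbar} we construct $\Fb$ and show that $F_r\to\Fb$ uniformly over all laws. This uses the obstacle problem of \cite{CSW} and a pigeonhole argument over scales, as in \cite{CS,AS}. We do not use \eqref{LSrate}.

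Section \ref{sec:boot} contains the bootstrap which proves Theorem \ref{corrthm}. Martingale estimates of the kind used there go back to Kesten \cite{Ke}, and were applied to Hamilton--Jacobi equations in \cite{ACS}. The idea of borrowing regularity from the homogenized equation is due to Avellaneda and Lin \cite{AvL}; for random media see \cite{AS2,AL}.

In Section \ref{sec:lin} we differentiate the correctors with respect to $M$ under (F5). Linearization plays a similar role in divergence form \cite{AFK,FN}. Theorem \ref{main} is proved in Section \ref{sec:proof}. For part (c) we glue the correctors one scale at a time, in the manner of Bony's paraproduct \cite{B} and Hairer's reconstruction theorem \cite{H}. Section \ref{sec:ex} contains the examples.

\section{A Coarse-Grained Operator}\label{sec:cg}
In this section $F$ is a fixed admissible operator.

\subsection{Defining $F_r(M,z)$}
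For $\ell\in\RR$, let $w^\ell$ solve
\[
w_t+F(M+D^2w,\cdot)=\ell\ \text{ in }Q_r(z),\qquad w=0\ \text{ on }\partial_pQ_r(z).
\]
Let $c_0=(1+2d\La)^{-1}$. Rescaling the barriers $t+1$ and $c_0(t+1)(1-|x|^2)$ from $Q_1$, we see that all difference quotients of $\ell\mapsto w^\ell(z)$ lie in $[c_0r^2,r^2]$. We define $F_r(M,z)$ to be the unique $\ell$ with $w^\ell(z)=0$. Thus
\begin{equation}\label{slope}
w^\ell(z)=c'r^2\big(\ell-F_r(M,z)\big)\quad\text{for some }c'\in[c_0,1].
\end{equation}
The number $F_r(M,z)$ is continuous in $z$ and depends only on the restriction of $F$ to $Q_r(z)$. If $F$ is linear in $M$, so is $F_r$. The construction commutes with parabolic dilations and with the substitution
\begin{equation}\label{norm}
F(X,z)\longmapsto k^{-1}\big(F(M+kX,z)-\ell\big),\qquad k>0.
\end{equation}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] $F_r$ satisfies \textup{(F3)}, and $|F_r(0,z)|\le\sup|F(0,\cdot)|$.
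\item[(ii)] Let $v_t+F(D^2v,\cdot)\ge\ell$ in $Q_r(z)$. If $P$ is a polynomial and $(v-P)(z)\le\inf_{Q_r(z)}(v-P)+hr^2$, then $P_t+F_r(D^2P,z)\ge\ell-h/c_0$.
\item[(iii)] If $\chi_t+F(M+D^2\chi,\cdot)\ge\ell$ in $Q_r(z)$, then $F_r(M,z)\ge\ell-Cr^{-2}\Ex(\chi,Q_r(z))$. The symmetric statement holds for subsolutions.
\end{enumerate}
\end{lem}

\begin{proof}
The function which defines $F_r(M',z)$ is a subsolution of the problem with matrix $M$ and $\ell=F_r(M',z)+\MM^+(M-M')$. Hence $w^\ell(z)\ge0$, and so $F_r(M,z)\le\ell$. This gives (F3). Comparison with the zero function gives the rest of (i).

In (ii), comparison gives $v-P-\inf(v-P)\ge w^{\ell-P_t}$, where $M=D^2P$. Hence $w^{\ell-P_t}(z)\le hr^2$, and we apply \eqref{slope}. For (iii), apply (ii) to $v=\chi+\frac12x\cdot Mx$.
\end{proof}

\subsection{A Quantitative Comparison Principle}
The next result makes no assumption on the size of $F(0,\cdot)$. Instead, the supersolution $v$ must be close to a regular function $\tilde v$. This freedom is essential in Section \ref{sec:boot}.

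\begin{prop}\label{comp}
Let $V=U\times(0,T]$ be bounded, $L\ge1$ and $\gamma\in(0,1]$. There is an integer $m=m(d,\la,\La,L,\gamma,V)$ with the following property. Let $0<A\le\frac12$ and $0<r\le A^m$. Let $G:\Sd\to\RR$ satisfy \textup{(F3)} and $|G(0)|\le L$. Suppose that $u$ and $\tilde v$ have norm at most $L$ in $C^{0,\gamma}(\overline V)$, that $v\in C(\overline V)$, and that in $V$
\begin{gather*}
u_t+G(D^2u)=0,\qquad v_t+F(D^2v,\cdot)\ge0,\\
\tilde v_t+\MM^+(D^2\tilde v)\ge-L,\qquad|v-\tilde v|\le A^mr^2.
\end{gather*}
If $u\le\tilde v$ on $\partial_pV$ and $\sup_V(u-\tilde v)\ge A$, then
\[
\int_{\{z\,:\,Q_r(z)\subseteq V\}}\ \sup_{|M|\le A^{-m}}\big(F_r(M,z)-G(M)\big)_+\,dz\ge A^m.
\]
\end{prop}

\begin{proof}
Since $A\le\frac12$, constants can be absorbed into powers of $A$. The exponents $m_1,m_2,m_3,m$ are chosen large, in this order. Let $\delta=A^{m_1}$ and
\[
\Psi(x,y,t)=\tilde v(y,t)-u(x,t)+\frac{|x-y|^2}{2\delta}+\frac{At}{4T}+\frac A4.
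\]
Then $\min\Psi\le-A/2$. Where $\Psi\le0$, we have $|x-y|^2\le4L\delta$ and $u(x,t)-\tilde v(y,t)\ge A/4$. For $m_1$ large, it follows that $u-\tilde v\ge A/8$ at both $(x,t)$ and $(y,t)$. These points therefore lie at distance at least $\varrho=(A/16L)^{1/\gamma}$ from $\partial_pV$.

In the $2d$ space variables $(x,y)$ we have $\Psi_t+\MM^+(D^2\Psi)\ge-C/\delta$. Indeed, $\MM^+$ is additive over diagonal blocks. So the inequality holds almost everywhere if $\tilde v$ and $-u$ are semiconcave, and the general case follows by inf-convolution. By (S2), the contact set $\Gamma$ of $\Psi$ satisfies $|\Gamma|\ge c(A\delta)^{2d+1}$.

Let $\varrho_1=A^{m_2}\le\varrho/4$. For $m_2$ large, the layer $\{t>T-\varrho_1^2\}$ contains at most a quarter of $\Gamma$. Cover the $(x,t)$-projection of the rest by $C\varrho_1^{-d-2}$ copies of $Q_{1/2}(0,-\frac14)$ dilated by $\varrho_1$, and apply (S5) in each. For $K=A^{-m_3}$ we obtain a compact set $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\ge|\Gamma|/2$ and the following property. For each $(x_0,y_0,t_0)\in\Gamma'$ there is a polynomial $P^0$ with
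\[
|D^2P^0|\le K,\qquad\sup_{Q_\rho(x_0,t_0)}|u-P^0|\le K\rho^3\quad\text{for all }\rho\le\varrho_1/4.
\]
The first bound follows from the second at $\rho=\varrho_1/4$, after enlarging $m_3$. The equation for $u$ gives $P^0_t+G(D^2P^0)=0$.

Let $\Sigma$ be the $(y,t)$-projection of $\Gamma'$, so that $|\Sigma|\ge c(A\delta)^{2d+1}$. Take $z=(y_0,t_0)\in\Sigma$ and a corresponding $x_0$. Restrict the contact inequality for $\Psi$ to $x=y+x_0-y_0$. This gives $p\in\RR^d$ such that
\[
\tilde v(y,t)-u(y+x_0-y_0,t)+\frac{At}{4T}-p\cdot y
\]
attains its minimum over $Q_\varrho(z)$ at $z$. Hence Lemma \ref{basic}(ii) applies to $v$ with
\[
P(y,t)=P^0(y+x_0-y_0,t)-\frac{At}{4T}+p\cdot y,\qquad h=Kr+2A^m.
\]
With $M=D^2P^0$, it gives $F_r(M,z)-G(M)\ge A/4T-h/c_0\ge A/8T$. We conclude by integrating over $\Sigma$.
\end{proof}

We record two consequences. The first passes information from one scale to all larger ones.

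\begin{cor}\label{propag}
For each $\delta\in(0,1)$ there is $\eta=\eta(\delta,d,\la,\La)>0$ such that, if $|F(0,\cdot)|\le1$, $|\ell|\le1$ and $r\le\eta R$, then
\[
\fint_{Q_R}(F_r(0,z)-\ell)_\pm\,dz\le\eta\quad\Longrightarrow\quad(F_R(0,0)-\ell)_\pm\le\delta.
\]
\end{cor}

\begin{proof}
Rescale to $R=1$, and suppose that $F_1(0,0)-\ell>\delta$. By \eqref{slope}, $w^\ell(0)\le-c_0\delta$. Apply Proposition \ref{comp} to $F-\ell$, with $G=\MM^+$, $u=0$, $v=\tilde v=w^\ell$ and $A=c_0\delta/2$. Since $F_r(M,z)-\MM^+(M)\le F_r(0,z)$, we get a contradiction for small $\eta$.
\end{proof}

The second is an improvement of flatness. From now on we fix $\alpha\in(0,\alpha_0)$ such that $1/\alpha$ is an integer.

\begin{cor}\label{onestep}
There are $\vartheta,\eta\in(0,\frac14)$, depending on $d,\la,\La$, with the following property. Let $G$ satisfy \textup{(F3)} and $G(0)=0$. Let $v_t+F(D^2v,\cdot)=0$ in $Q_R$, with $\Ex(v,Q_R)\le hR^2$. Suppose that for some $r\le\eta R$
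\begin{equation}\label{defect}
\fint_{Q_R}\ \sup_{|M|\le h/\eta}|F_r(M,z)-G(M)|\,dz\le\eta h.
\end{equation}
Suppose also that either $|F(0,\cdot)|\le h$, or the same equation has a solution $w$ in $Q_R$ with $|w|\le\eta hr^2$. Then $\Ex(v,Q_{\vartheta R})\le\vartheta^{1+\alpha}hR^2$.
\end{cor}

\begin{proof}
After rescaling and subtracting an affine function, we have $R=h=1$ and $|v|\le1$. Put $\tilde v=v$ in the first case and $\tilde v=v-w$ in the second. In both cases $|\tilde v|\le2$, and $\tilde v$ satisfies \eqref{pucci} with $f=1$. Let $u$ solve $u_t+G(D^2u)=0$ in $Q_{1/2}$ with boundary values $\tilde v$. By (S3), $u$ and $\tilde v$ have universal H\"older bounds in $\overline{Q_{1/2}}$.

Given $A$, Proposition \ref{comp} and its symmetric version give $|u-\tilde v|\le A$ if $\eta$ is small. By (S4), $\Ex(v,Q_\vartheta)\le C\vartheta^{1+\alpha_0}+A+\eta$. We choose $\vartheta$, then $A$, then $\eta$.
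\end{proof}

\section{The Construction of $\Fb$}\label{sec:Fbar}
For use in Section \ref{sec:lin}, we first work with a mixing condition weaker than (F1). Let $F$ be a stationary random admissible operator with $|F(0,\cdot)|\le1$, and let $\ell\in[-1,1]$. For a cylinder $Q$, let $v_Q$ solve the obstacle problem
\[
\min\{v_t+F(D^2v,\cdot)-\ell,\ v\}=0\ \text{ in }Q,\qquad v=0\ \text{ on }\partial_pQ.
\]
Then $v_Q$ is the least nonnegative supersolution, so it increases with $Q$. Moreover,
\begin{equation}\label{obst}
0\le(v_Q)_t+F(D^2v_Q,\cdot)-\ell\le2\cdot\mathbf 1_{\{v_Q=0\}}.
\end{equation}
The stationary field $f_r(z):=(1-v_{Q_r(z)}(z))_+$ takes values in $[0,1]$ and is nonincreasing in $r$.

\begin{prop}\label{qual}
Suppose that for all $r\ge1$ and $\eta>0$ there is $\tau(r,\eta)\ge1$ such that
\begin{equation}\label{mix}
|\operatorname{Cov}(f_r(0,0),f_r(0,t))|\le\eta\quad\text{for all }|t|\ge\tau(r,\eta),\ |\ell|\le1.
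\end{equation}
Then there is a number $\overline\ell$ with $\EE|F_R(0,0)-\overline\ell|\le\omega(R)$. Here $\omega(R)\to0$ as $R\to\infty$, and $\omega$ depends only on $d,\la,\La$ and the function $\tau$.
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that for small $\eta$ there is $R_*(\eta)$ such that each $\ell\in[-1,1]$ satisfies, for some $R\le R_*$,
\begin{equation}\label{dich}
\min\big\{\EE(F_R(0,0)-\ell)_+,\ \EE(F_R(0,0)-\ell)_-\big\}\le C\eta^{1/(d+1)}.
\end{equation}
Let $p(r)=\EE f_r(0)$, $n=\lceil\eta^{-3}\rceil$ and $r_0=1$. Given $r_k$, put $\tau_k=\tau(r_k,\eta^3)$. Choose $R_k\ge r_k/\eta$ with $(n\tau_k/R_k^2)^{\gamma/2}\le\eta$, and put $r_{k+1}=2R_k$. Since $p$ is monotone, some $k\le\eta^{-2}$ has $p(r_k)-p(2R_k)\le\eta^2$. We drop this index $k$, and let $w=w^\ell$ be the solution in $Q_R$ with $M=0$.

Suppose first that $p(r)\le\eta$. If $Q_r(z)\subseteq Q_R$ and $v_{Q_R}(z)=0$, then $f_r(z)=1$. Hence $\EE|\{v_{Q_R}=0\}|\le C\eta|Q_R|$. By \eqref{obst} and (S2) applied to $w-v_{Q_R}$, we get $\EE[w(0)_-]\le C\eta^{1/(d+1)}R^2$. With \eqref{slope}, this gives \eqref{dich}.

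Now suppose that $p(r)>\eta$. Let $z_j=(0,-j\tau)$ and $Z_\rho=\frac1n\sum_{j=1}^nf_\rho(z_j)$. Then $\operatorname{Var}Z_r\le2\eta^3$. Also, $Z_r-Z_{2R}$ is nonnegative with mean at most $\eta^2$. So $Z_{2R}>0$ with probability at least $1-10\eta$. On this event some $j$ has
\[
w(z_j)\le v_{Q_{2R}(z_j)}(z_j)<1,
\]
where the first inequality is comparison in $Q_R\cap\{t\le-j\tau\}$. By (S3), $w(0)\le1+C\eta R^2\le C\eta R^2$. Since $|F_R(0,0)-\ell|\le2$ always, \eqref{slope} again gives \eqref{dich}.

\emph{Step 2.} Fix $\delta>0$. By Step 1, Corollary \ref{propag} and Markov's inequality, there is $R_0(\delta)$ such that $[-1,1]$ is the union of the two closed sets
\[
I_\pm=\Big\{\ell\in[-1,1]:\ \sup_{R\ge R_0}\EE(F_R(0,0)-\ell)_\pm\le\delta\Big\}.
\]
As $\pm1\in I_\pm$, they have a common point $\ell$. Then $\EE|F_R(0,0)-\ell|\le2\delta$ for all $R\ge R_0$. Since $\delta$ is arbitrary, the proposition follows.
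\end{proof}

From now on we assume (F1)--(F4). Then \eqref{mix} holds with $\tau=r^2+1$. Using \eqref{norm}, we may define
\[
\Fb(M):=\lim_{R\to\infty}\EE F_R(M,0).
\]
By Lemma \ref{basic}, $\Fb$ satisfies (F3) and $|\Fb(0)|\le K_0$. Theorem \ref{main}(a) will show that $\Fb$ is the effective operator, so it agrees with that of \cite{Lin,LS}. Using a finite net of matrices, we find a new $\omega$, depending only on $d,\la,\La$ and tending to zero, such that
\begin{equation}\label{unif}
\EE\sup_{|M|\le K}|F_R(M,0)-\Fb(M)|\le(K_0+K)\,\omega(R)\quad\text{for all }K>0.
\end{equation}

We also need a large deviation bound for averages.

\begin{lem}\label{hoeff}
Let $1\le r\le R$. Let $X(z)\in[0,1]$ be a stationary field such that $X(z)$ depends only on $F$ in $Q_r(z)$. If $h\ge C\,\EE X(0)$, then
\[
\PP\Big[\fint_{Q_R}X\ge h\Big]\le\exp\big(-ch^2(R/r)^\kappa\big).
\]
\end{lem}

\begin{proof}
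Let $n=\lceil R^2/2r^2\rceil$ and $Z_s=\frac1n\sum_{j=0}^{n-1}\fint_{B_R}X(x,-s-2jr^2)\,dx$. By (F1) the summands are independent. Hoeffding's lemma gives $\EE\exp(q(Z_s-\EE X(0)))\le\exp(q^2/8n)$. By Jensen's inequality, the same bound holds for $Z=\fint_0^{2r^2}Z_s\,ds$. Since $\fint_{Q_R}X\le3Z$, the case $\kappa=2$ follows. Under (F1$^*$), we sum instead over translates of the lattice $3r\ZZ^d\times2r^2\ZZ$, which gives $n\ge c(R/r)^{d+2}$ independent terms.
\end{proof}

\section{The Optimal Rate for Approximate Correctors}\label{sec:boot}
Let $\phi^s_M$ be the solution of
\begin{equation}\label{cell}
\phi_t+F(M+D^2\phi,x,t)=\Fb(M)
\end{equation}
in $\RR^d\times(s,\infty)$ with $\phi(\cdot,s)=0$. We have $|\phi_M^s|\le C(K_0+|M|)(t-s)$. In this section constants depend only on $d,\la,\La$. For $\beta\in[0,1]$, let $(H_\beta)$ be the statement that, for every law satisfying (F1)--(F4) and every $M$,
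\[
\phi_M^0(0,t)\preceq(K_0+|M|)\,t^{1-\beta/2}\qquad\text{for }1\le t\le S.
\]
The statement $(H_0)$ is trivial, and our goal is $(H_1)$.

By (S3), the H\"older norm of $\phi_M^s$ up to time $s+S$ is at most $C(K_0+|M|)S$. So a supremum over a region of diameter $CS$ reduces to a maximum over $CS^C$ points. By stationarity, $(H_\beta)$ therefore implies, for $1\le R\le C\sqrt S$,
\begin{align}
\sup_{Q_R}|\phi_M^{-R^2}|&\preceq(K_0+|M|)R^{2-\beta},\label{Hsup}\\
\sup_{z\in Q_R}\ \sup_{|M|\le K}|F_R(M,z)-\Fb(M)|&\preceq(K_0+K)R^{-\beta}.\label{HF}
\end{align}
For \eqref{HF}, apply Lemma \ref{basic}(iii) to $\phi_M^{-4R^2}$, with $M$ in a net of mesh $K/R$.

By \eqref{norm}, it is enough to treat the case
\begin{equation}\label{normalized}
M=0,\qquad K_0=1,\qquad\Fb(0)=0.
\end{equation}
In this case we write $\phi^s=\phi^s_0$ and $\phi=\phi^0$.

\subsection{Flatness of the Correctors}

\begin{lem}\label{flat}
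Assume $(H_\beta)$ and \eqref{normalized}. If $r\ge1$ and $Q_r(z)\subseteq\RR^d\times(0,S]$, then
\[
\Ex(\phi,Q_r(z))\preceq e(r):=r^{2-\beta}\big(\sqrt S/r\big)^{(1-\alpha-\beta)_+}.
\]
\end{lem}

\begin{proof}
Note that $e(r)\ge r^{2-\beta}$ for $r\le\sqrt S$, and that $e(\vartheta r)\ge\vartheta^{1+\alpha}e(r)$. Let $z=(x,t)$ and fix $N\ge\log S$. With $C_1$ and $C_2$ large, put
\[
R_j=\vartheta^j\sqrt t,\qquad N_1=C_2N^{C_2},\qquad h_j=N_1e(R_j)/R_j^2,
\]
and consider those $j$ for which $R_j\ge C_1\sqrt N$. There are at most $CN$ of them. We claim that, outside an event of probability $e^{-N}$, the hypotheses on $F$ in Corollary \ref{onestep} hold in every $Q_{R_j}(z)$, with $G=\Fb$ and $h=h_j$.

Suppose that $h_j\ge1$, so that $|F(0,\cdot)|\le h_j$. We take $r$ in \eqref{defect} to be a large constant. The integrand is at most $Ch_j$, and by \eqref{unif} its mean is at most $Ch_j\omega(r)$. By Lemma \ref{hoeff}, \eqref{defect} fails with probability at most $\exp(-cR_j^2)\le\exp(-cC_1^2N)$.

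Suppose that $h_j<1$. We take $r=\eta R_j$ and $w=\phi^{t-R_j^2}$. By \eqref{HF} and \eqref{Hsup}, both the left side of \eqref{defect} and $r^{-2}\sup_{Q_{R_j}(z)}|w|$ are $\preceq R_j^{-\beta}$. Since $h_j\ge N_1R_j^{-\beta}$, the claim follows for large $C_2$.

By \eqref{Hsup}, we may also assume that $\Ex(\phi,Q_{R_0}(z))\le N_1e(R_0)$. Corollary \ref{onestep} and induction now give $\Ex(\phi,Q_{R_j}(z))\le N_1e(R_j)$ for all the indices considered. Since $\Ex$ is monotone in the domain, we get $\Ex(\phi,Q_r(z))\le CNN_1e(r)$ for all $1\le r\le\sqrt t$.
\end{proof}

\subsection{A Martingale in Time}
We will use the following localization. Suppose that $\zeta$ satisfies \eqref{pucci} in $\RR^d\times(s,t]$, with $t-s\le S$ and $|\zeta|\le CS$. Then
\begin{equation}\label{local}
|\zeta(x,t)|\le\sup_{B_S(x)}|\zeta(\cdot,s)|+\int_s^t\sup_{B_S(x)}f(\cdot,t')\,dt'+C.
\end{equation}
This follows by comparison in $B_S(x)\times(s,t]$, where the lateral boundary is handled by the barrier $CS^{-1}(|y-x|^2+2d\La(t'-s))$.

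\begin{lem}\label{mart}
Let $1\le t\le S$, and let $X$ be a bounded function of the restriction of $F$ to the times $[0,t]$. Suppose that for each integer $k\in[-1,t)$ there is a bounded $Y_k$, depending only on $F$ at times outside $(k,k+2)$, such that $X-Y_k\preceq b$. Then $X-\EE X\preceq b\sqrt t$.
\end{lem}

\begin{proof}
Let $\mathcal F_k$ be generated by $F$ up to time $k$. By (F1), $\EE[X|\mathcal F_{-1}]=\EE X$. The restriction of $F$ to the times after $k+2$ is independent of $\mathcal F_{k+1}$, so $\EE[Y_k|\mathcal F_{k+1}]=\EE[Y_k|\mathcal F_k]$. Hence the increments $D_k=\EE[X|\mathcal F_{k+1}]-\EE[X|\mathcal F_k]$ satisfy $\|D_k\|_{L^q}\le2\|X-Y_k\|_{L^q}$. We conclude with Burkholder's inequality, $\|\sum D_k\|_{L^q}\le Cq(\sum\|D_k\|_{L^q}^2)^{1/2}$ for $q\ge2$.
\end{proof}

\begin{prop}\label{boot}
If $\beta\le1-\alpha$, then $(H_\beta)$ implies $(H_{\beta+\alpha})$.
\end{prop}

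\begin{proof}
Assume \eqref{normalized}, and let $p=1-(\alpha+\beta)/2$. It suffices to show that $\phi(0,t)\preceq t^p$ for $t\ge1$ and $S=3t$. We set $\phi=0$ at negative times.

\emph{Step 1: the fluctuations.} For an integer $k\in[-1,t)$, let $k'=\min\{k+2,t\}$. Let $\phi^{(k)}$ solve \eqref{cell} after time $k'$, with
\begin{equation}\label{skip}
\phi^{(k)}(\cdot,k')=\phi(\cdot,k).
\end{equation}
In other words, we freeze the evolution during $(k,k')$. Then $Y_k=\phi^{(k)}(0,t)$ depends only on $F$ at times outside $(k,k+2)$. Affine functions do not depend on time, so
\[
|\phi(y,k')-\phi(y,k)|\le2\Ex(\phi,Q_2(x,k'))\quad\text{for }y\in B_2(x),\ k'\ge4.
\]
For $k'<4$ the left side is at most $8$. By Lemma \ref{flat} and \eqref{local}, $\phi(0,t)-Y_k\preceq e(1)=S^{(1-\alpha-\beta)/2}$. Let $\mu(t)=\EE\phi(0,t)$. Lemma \ref{mart} and stationarity give
\begin{equation}\label{fluct}
\sup_{B_S}|\phi(\cdot,t)-\mu(t)|\preceq t^p.
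\end{equation}

\emph{Step 2: the mean.} Apply \eqref{local} to $\phi-\phi^t-\mu(t)$ on $(t,2t]$. Using \eqref{fluct} and taking expectations, we get
\begin{equation}\label{dyadic}
|\mu(2t)-2\mu(t)|\le Ct^p\log^C(3t).
\end{equation}
Next we check that $\mu(t)/t\to0$. Let $v$ solve \eqref{cell} in $B_{L\sqrt t}\times(0,t]$ with zero boundary values. A quadratic barrier gives $|\phi-v|(0,t)\le Ct/L^2$. Rescale to $B_L\times(0,1]$ and apply Proposition \ref{comp} and its symmetric version, with $u=0$, $G=\Fb$ and $r=A^m$. By \eqref{unif}, $v(0,t)/t\to0$ in probability for each fixed $L$. Hence $\mu(t)/t\to0$, and so
\begin{equation}\label{series}
\mu(t)=\sum_{j\ge0}2^{-j-1}\big(2\mu(2^jt)-\mu(2^{j+1}t)\big).
\end{equation}
Since $p<1$, \eqref{dyadic} gives $|\mu(t)|\le Ct^p\log^C(3t)$. Together with \eqref{fluct}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corrthm}]
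Applying Proposition \ref{boot} exactly $1/\alpha$ times gives $(H_1)$. By comparison, $\sup_{Q_R}|w|\le2\sup_{Q_R}|\phi_M^{-R^2}|$. The theorem now follows from \eqref{Hsup} with $S=R^2$.
\end{proof}

From now on we use \eqref{Hsup}, \eqref{HF} and Lemma \ref{flat} with $\beta=1$, in which case $e(r)=r$.

\section{Dependence of the Correctors on the Matrix}\label{sec:lin}
In this section we assume (F5), and by symmetry we take $F$ convex. We fix $K$ and consider matrices with $|M|\le K$. Constants may depend on $K,K_0,K_1,\sigma_1$. Our goal is the following estimate.

\begin{prop}\label{lipM}
Let $|M|,|M'|\le K$ and $\chi=\phi^0_{M'}-\phi^0_M$. If $r\ge1$ and $Q_r(z)\subseteq\RR^d\times(0,S]$, then
\[
S^{-1/2}\sup_{Q_r(z)}|\chi|+r^{-1}\Ex(\chi,Q_r(z))+\sup_{Q_{1/4}(z)}\big(|D^2\chi|+|\chi_t|\big)\preceq|M-M'|.
\]
\end{prop}

We begin with some preliminary remarks. By convexity and comparison, the function $M\mapsto\phi_M^0(0,t)-t\Fb(M)$ is concave. Its expectation divided by $t$ tends to $-\Fb(M)$. Hence $\Fb$ is convex.

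Call a random solution $\phi$ of \eqref{cell} in a time strip of height at most $S$ \emph{flat} if $\Ex(\phi,Q_r(z))\preceq r$ for all cylinders in the strip with $r\ge1$. By Lemma \ref{flat}, each $\phi_M^s$ is flat. Put
\[
a[\phi](z)=-D_MF(M+D^2\phi(z),z),
\]
so that $\la I\le a[\phi]\le\La I$. By interpolation, (F5) implies that $D_MF(M,\cdot)$ is H\"older with constant $C(1+|M|)$. The interior $C^{2,\gamma}$ estimate for convex equations \cite{Kr,W} then shows that, if $\phi$ is flat and $Q_1(z)$ lies in its strip,
\begin{equation}\label{EK}
\|D^2\phi\|_{C^{0,\gamma}(Q_{1/2}(z))}+\|a[\phi]\|_{C^{0,\gamma}(Q_{1/2}(z))}\preceq1.
\end{equation}
If $\phi$ and $\phi'$ are flat with matrices $M$ and $M'$, then $\zeta=\phi'-\phi$ solves
\begin{equation}\label{diffeq}
\zeta_t-a:(M'-M+D^2\zeta)=\Fb(M')-\Fb(M).
\end{equation}
Here $a$ is the average of $-D_MF$ over the segment from $M+D^2\phi$ to $M'+D^2\phi'$, and it also satisfies the bound in \eqref{EK}. By scaling, the constants in the Schauder estimates are polynomial in the H\"older norm of the coefficients. They are therefore $\preceq1$ on unit cylinders. Finally, (S6) and \eqref{EK} give
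\begin{equation}\label{L1}
\fint_{Q_\rho}|D^2\phi'-D^2\phi|\preceq\big(\rho^{-1}+|M-M'|\big)^{p_0}
\end{equation}
whenever $\rho\ge1$ and $Q_{2\rho}$ lies in both strips.

\subsection{Differentiability of $\Fb$}

\begin{lem}\label{C1}
The function $\Fb$ is differentiable. Moreover,
\[
\varpi(h):=\sup_{|M|\le K,\ 0<|H|\le h}\frac{\Fb(M+H)-\Fb(M)-D\Fb(M):H}{|H|}
\]
tends to zero with $h$, at a rate depending only on $d,\la,\La,K,K_0,K_1,\sigma_1$.
\end{lem}

\begin{proof}
\emph{Step 1: a stationary Hessian.} Fix $M$. For $\rho\ge2$, take $S=C\rho^2$ and define
\[
\mathbf H^\rho(x,t)=\rho^{-2}\int_{t-5\rho^2}^{t-4\rho^2}D^2\phi_M^s(x,t)\,ds.
\]
This field is stationary, and depends only on $F$ at times in $[t-5\rho^2,t]$. By \eqref{EK}, $\|\mathbf H^\rho\|_{C^{0,\gamma}(Q_1)}\preceq1$. By \eqref{L1}, the mean distance over $Q_\rho$ from $D^2\phi_M^{-16\rho^2}$ to each of $\mathbf H^\rho$ and $\mathbf H^{2\rho}$ is $\preceq\rho^{-p_0}$. By stationarity, $\EE|\mathbf H^{2\rho}(0)-\mathbf H^\rho(0)|\le C\rho^{-p_0/2}$. Interpolation then gives
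\[
\EE\|\mathbf H^{2\rho}-\mathbf H^\rho\|_{C^{0,\gamma/2}(Q_1)}\le C\rho^{-c}.
\]
So along dyadic $\rho$, the fields $\mathbf H^\rho$ converge to a stationary, locally H\"older field $\mathbf H$, and
\begin{equation}\label{Hclose}
\EE\fint_{Q_\rho}|\mathbf H-D^2\phi_M^{-16\rho^2}|\le C\rho^{-c}.
\end{equation}

\emph{Step 2: the linearized operator.} Let $\mathbf a=-D_MF(M+\mathbf H,\cdot)$ and $\mathbf L(X,z)=-\mathbf a(z):X$. For $|E|=1$, consider the operator $X\mapsto\mathbf L(E+X,z)$, normalized by \eqref{norm}. For fixed $r$, the quantities $f_r(z)$ and $\mathbf L_r(E,z)$ are continuous functions of the coefficients in $L^\infty(Q_r(z))$, by (S1). By compactness, this continuity is uniform at coefficients in a bounded subset of a H\"older space.

Thus $f_r(z)$ changes little in $L^1(\PP)$ when $\mathbf H$ is replaced by $\mathbf H^\rho$ with $\rho$ large. By (F1), this proves \eqref{mix}, uniformly in $M$ and $E$. Proposition \ref{qual} gives a linear function $\overline L$ such that $\EE|\mathbf L_r(E,0)-\overline L(E)|\le\omega(r)$, where $\omega(r)\to0$.

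\emph{Step 3.} Let $M'=M+hE$, and let $R$ be dyadic and comparable to $h^{-2}$. Let $\zeta$ and $a$ be as in \eqref{diffeq}, for $\phi=\phi_M^{-16R^2}$ and $\phi'=\phi_{M'}^{-16R^2}$. Put $\LL(X,z)=-a(z):X$. By \eqref{L1} and \eqref{Hclose}, $\EE\fint_{Q_R}|a-\mathbf a|\le Ch^c$. We interpolate this with the local H\"older bounds, whose moments grow only like powers of $|\log h|$. The continuity noted in Step 2 then gives, for each fixed $r$,
\[
\limsup_{h\to0}\ \EE\fint_{Q_R}|\LL_r(E,z)-\overline L(E)|\,dz\le\omega(r).
\]
By Corollary \ref{propag} and Markov's inequality, $\EE|\LL_R(E,0)-\overline L(E)|\to0$ as $h\to0$. On the other hand, Lemma \ref{basic}(iii) applied to $\zeta/h$ gives
\[
\LL_R(E,0)-\frac{\Fb(M+hE)-\Fb(M)}h\preceq\frac1{hR}\le Ch.
\]
So the difference quotients converge to $\overline L(E)$. Every bound used is uniform in $M$, $E$ and the law.
\end{proof}

\subsection{Large-Scale Regularity for the Linearized Equation}
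Let $m=m(d,\la,\La)$ be the exponent of Proposition \ref{comp} for $V=Q_{1/2}$ and the universal H\"older bounds of (S3). With a large constant $C$, define
\[
\delta(\rho)=\big(\varpi(\rho^{-1/4})+\rho^{-1/8}\big)^{1/2m},\qquad W(R)=\exp\Big(C\int_1^R\delta(\rho)\,\frac{d\rho}\rho\Big).
\]
By Lemma \ref{C1}, $W(R)\le C_\nu R^\nu$ for every $\nu>0$. We will see shortly that $W$ is bounded.

\begin{lem}\label{C11}
Let $\phi$ and $\tilde\phi$ be flat with the same matrix $M$. Let $R\ge1$, and let $Q_R(z)$ lie in both strips. There is $\BB\preceq1$ with the following property. If $f_0\ge0$ is a constant and
\begin{equation}\label{twoside}
\zeta_t-a[\phi]:D^2\zeta\le f_0,\qquad\zeta_t-a[\tilde\phi]:D^2\zeta\ge-f_0\qquad\text{in }Q_R(z),
\end{equation}
then for $1\le r\le R$,
\[
r^{-2}\Ex(\zeta,Q_r(z))\le\BB\,W(R)\big(R^{-2}\Ex(\zeta,Q_R(z))+f_0\big).
\]
\end{lem}

By convexity, \eqref{twoside} holds for $\zeta=\tilde\phi-\phi$ with $f_0=0$.

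\begin{proof}
Take $z=0$. Let $G(X)=D\Fb(M):X$ and $R_j=\vartheta_1^jR$, where $\vartheta_1$ is a small universal constant.

\emph{Step 1.} Fix $\rho=R_j\ge C$, and put $r_1=\rho^{1/2}$, $h=\rho^{-1/4}$ and $\LL(X,\cdot)=-a[\phi]:X$. For $|E|=1$, let $\chi=(\phi_{M+hE}^{-R^2}-\phi)/h$. Convexity gives
\[
\chi_t+\LL(E+D^2\chi,\cdot)\le G(E)+\varpi(h).
\]
By flatness and Lemma \ref{basic}(iii), there is $\BB_0\preceq1$ such that
\[
\LL_{r_1}(E,\cdot)\le G(E)+\varpi(h)+\frac{\BB_0}{hr_1}\quad\text{in }Q_{\rho/2}.
\]
We may use one $\BB_0\ge C$ for all $j$, for both $\phi$ and $\tilde\phi$, and for all $E$ such that $E$ or $-E$ lies in a fixed orthonormal basis. Since $\LL_{r_1}$ and $G$ are linear, we conclude that if $\rho\ge\BB_0^8$, then
\begin{equation}\label{linclose}
|\LL_{r_1}(X,\cdot)-G(X)|\le C\delta(\rho)^{2m}|X|\quad\text{in }Q_{\rho/2}.
\end{equation}
The same holds for the operator with coefficients $a[\tilde\phi]$.

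\emph{Step 2.} Let $y_j=R_j^{-2}\Ex(\zeta,Q_{R_j})$, and let $u$ solve $u_t+G(D^2u)=0$ in $Q_{R_j/2}$ with boundary values $\zeta$. We claim that for $R_j\ge\BB_0^8$,
\begin{equation}\label{harm}
R_j^{-2}\sup_{Q_{R_j/2}}|\zeta-u|\le e_j:=C\big(\delta(R_j)y_j+f_0\big).
\end{equation}
Subtract an affine function, rescale to $Q_1$, and normalize so that $\sup|\zeta|+f_0=1$. Put $A=C\delta(R_j)$. If $A>\frac12$, the claim follows from the maximum principle. Otherwise, apply Proposition \ref{comp} to the supersolution $\zeta+f_0(t+1)$ of the equation with coefficients $a[\tilde\phi]$. Apply its symmetric version to the subsolution $\zeta-f_0(t+1)$ of the equation with coefficients $a[\phi]$. The radius is $R_j^{-1/2}\le A^m$, and \eqref{linclose} rules out the conclusion of the proposition. Hence $|\zeta-u|\le A+f_0$, which is \eqref{harm}.

\emph{Step 3.} Among polynomials with $P_t+G(D^2P)=0$, let $P_j$ be one closest to $\zeta$ in $L^\infty(Q_{R_j})$. Put $x_j=R_j^{-2}\sup_{Q_{R_j}}|\zeta-P_j|$. Then $y_j$ is comparable to $x_j+|D^2P_j|$, and $|D^2P_{j+1}-D^2P_j|\le C_1x_j$. By \eqref{harm} and interior estimates for $u-P_j$,
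\[
x_{j+1}\le C\vartheta_1(x_j+e_j)+\vartheta_1^{-2}e_j\le\tfrac12x_j+Ce_j.
\]
Therefore $\xi_j=|D^2P_j|+2C_1x_j$ satisfies
\[
\xi_{j+1}\le(1+C\delta(R_j))\xi_j+Cf_0.
\]
This gives $y_j\le CW(R)(y_0+jf_0)$ as long as $R_j\ge\BB_0^8$. Here $j\le C\log S$. Passing to smaller radii $r\ge1$ costs at most a factor $C\BB_0^{16}$.
\end{proof}

For $|E|=1$, let $\psi^s$ be the solution, bounded on finite time intervals, of
\begin{equation}\label{psi}
\psi_t-a[\phi_M^s]:(E+D^2\psi)=D\Fb(M):E,\qquad\psi(\cdot,s)=0.
\end{equation}
We have $|\psi^s|\le C(t-s)$. Dividing \eqref{diffeq} by $h$, with $M'=M+hE$, and letting $h\to0$ shows that $\psi^s$ is the derivative of $\phi_M^s$ in the direction $E$. Apply Lemma \ref{C11} with $\tilde\phi=\phi=\phi_M^s$, $R^2=t-s$ and $f_0=C$, followed by the Schauder estimates. We obtain
\begin{equation}\label{psiC2}
\sup_{Q_{1/4}(x,t)}\big(|D^2\psi^s|+|\psi^s_t|\big)\preceq W(\sqrt S)\quad\text{for }1\le t-s\le S.
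\end{equation}

\begin{lem}\label{holder}
We have $\varpi(h)\le Ch^{1/2}$ for $h\le1$. Consequently $\Fb\in C^{1,1/2}_{\mathrm{loc}}$, and $W$ is bounded.
\end{lem}

\begin{proof}
Let $|H|\le\frac12$, $S=|H|^{-4}$, $R=\frac12\sqrt S$ and $Q=Q_R(0,S)$. Put
\[
\chi=2\phi_M^0-\phi_{M+H}^0,\qquad Y=H+D^2(\phi^0_{M+H}-\phi^0_M).
\]
Integrating \eqref{psiC2}, with $K+1$ in place of $K$, gives $\sup_Q|Y|\preceq|H|S^{1/100}$. By (F5),
\[
\chi_t+F(M-H+D^2\chi,\cdot)\le2\Fb(M)-\Fb(M+H)+K_1|Y|^2.
\]
Apply Lemma \ref{basic}(iii) in $Q$ and take expectations. By \eqref{Hsup} and \eqref{HF},
\[
\Fb(M+H)+\Fb(M-H)-2\Fb(M)\le C\big(|H|^2S^{1/50}+S^{-1/2}\big)\log^CS\le C|H|^{3/2}.
\]
Since $\Fb$ is convex, the lemma follows.
\end{proof}

\subsection{The Proof of Proposition \ref{lipM}}
By integration along the segment from $M$ to $M'$, it suffices to prove the corresponding bounds for $\psi=\psi^0$. The bound on the derivatives is \eqref{psiC2}, since $W$ is bounded. We write $\phi^s=\phi_M^s$ and $\phi=\phi^0$.

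\emph{Step 1: stability.} Let $1\le s\le t\le S$ and $b\ge1$. Let $\tilde\phi$ be flat in $\RR^d\times(s,t]$, with $\sup_Q|\tilde\phi-\phi|\preceq b$ for every cylinder $Q=Q_\rho(z')$ in this strip. By Lemma \ref{C11} with $R^2=t'-s$, the Schauder estimates and (F5),
\begin{equation}\label{adecay}
\sup_{Q_{1/4}(x,t')}|a[\tilde\phi]-a[\phi]|\preceq\frac b{t'-s}\quad\text{for }s+1\le t'\le t.
\end{equation}
For $t'\le s+1$ the coefficients differ by at most $C$. Let $\tilde\psi$ solve the equation in \eqref{psi} with coefficients $a[\tilde\phi]$, with $|\tilde\psi|\le CS$. Then
\begin{equation}\label{psidiff}
(\tilde\psi-\psi)_t-a[\tilde\phi]:D^2(\tilde\psi-\psi)=(a[\tilde\phi]-a[\phi]):(E+D^2\psi).
\end{equation}
The time integral of the right side of \eqref{adecay} is at most $b\log S$. So \eqref{local} and \eqref{psiC2} give
\begin{equation}\label{stab}
\sup_{B_S}|\tilde\psi-\psi|(\cdot,s)\preceq b\quad\Longrightarrow\quad(\tilde\psi-\psi)(0,t)\preceq b.
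\end{equation}

\emph{Step 2: the size of $\psi$.} We follow the proof of Proposition \ref{boot}, with $t\ge1$ and $S=3t$. Let $\tilde\phi=\phi^{(k)}$ be as in \eqref{skip}. By Lemma \ref{flat} and \eqref{local}, $\sup_Q|\tilde\phi-\phi|\preceq1$ on every cylinder in its strip, so $\tilde\phi$ is flat. Start $\tilde\psi$ at time $k'$ from $\psi(\cdot,k)$, where $\psi=0$ at negative times. By \eqref{psiC2} and \eqref{stab}, $(\tilde\psi-\psi)(0,t)\preceq1$. Let $\mu(t)=\EE\psi(0,t)$. Lemma \ref{mart} gives
\[
\sup_{B_S}|\psi(\cdot,t)-\mu(t)|\preceq\sqrt t.
\]
Next, apply \eqref{stab} on $(t,2t]$ with $\tilde\phi=\phi^t$, $\tilde\psi=\psi^t+\mu(t)$ and $b=\sqrt t$. This gives \eqref{dyadic} with $p=\frac12$.

The concave functions $t^{-1}\EE\phi_M^0(0,t)-\Fb(M)$ of $M$ converge to the differentiable function $-\Fb$. So their derivatives converge, which means that $\mu(t)/t\to0$. By \eqref{series}, $\psi(0,t)\preceq\sqrt t$. As with \eqref{Hsup}, we get
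\begin{equation}\label{psisup}
\sup_{Q_R}|\psi^{-R^2}|\preceq R\quad\text{for }1\le R\le\sqrt S.
\end{equation}

\emph{Step 3: the flatness of $\psi$.} Let $z=(x,t)$. If $\sqrt t<4r$, then \eqref{psisup} suffices. Otherwise put $R_j=2^{-j}\sqrt t$ and $s_j=t-R_j^2$, and choose $J$ with $4r\le R_J<8r$. We write
\[
\psi=\psi^{s_J}+\sum_{j<J}\zeta_j,\qquad\zeta_j=\psi^{s_j}-\psi^{s_{j+1}}.
\]
By \eqref{psisup}, $\sup_{Q_r(z)}|\psi^{s_J}|\preceq r$, and $\sup|\zeta_j|\preceq R_j$ in $Q_{R_j/4}(z)$. In that cylinder, $\zeta_j$ solves an equation of the form \eqref{psidiff} with coefficients $a[\phi^{s_{j+1}}]$. By \eqref{adecay} with $b=R_j$ and by \eqref{psiC2}, the supremum of its right side is $\preceq R_j^{-1}$. Lemma \ref{C11} gives $\Ex(\zeta_j,Q_r(z))\preceq r^2/R_j$. Summing over $j$ yields $\Ex(\psi,Q_r(z))\preceq r$. \qed

\section{The Proof of Theorem \ref{main}}\label{sec:proof}
We write $F^\ve(M,x,t)=F(M,x/\ve,t/\ve^2)$.

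\begin{proof}[Proof of \textup{(a)}]
By \eqref{norm} we may take $M_0=1$. By (S3), $u$ and $u^\ve$ have uniform H\"older bounds in $\overline{U_T}$. Let $m$ be the corresponding exponent in Proposition \ref{comp}. Fix $D\ge1$ with $U_T\subseteq B_D\times(0,D^2]$. For integers $j\ge1$ and $n\ge0$, put $r_j=2^{m'j}$ and
\[
X_j(z)=\sup_{|M|\le2^{mj}}|F_{r_j}(M,z)-\Fb(M)|,\qquad
\Omega_{j,n}=\Big\{\fint_{Q_{2^n}(0,4^n)}X_j\ge c_12^{-mj}\Big\}.
\]
Given $\ve$, choose $n$ with $D\le2^n\ve<2D$. For small $c_1$, Proposition \ref{comp} shows that
\begin{equation}\label{imp}
\ve r_j\le2^{-mj}\ \text{ and }\ \sup_{U_T}|u^\ve-u|\ge2^{-j}\quad\Longrightarrow\quad\Omega_{j,n}\text{ occurs}.
\end{equation}
We have $X_j\le C2^{mj}$, and $\EE X_j\le C2^{mj}r_j^{-1/2}$ by \eqref{HF}. So Lemma \ref{hoeff} applies if $m'$ is large. For a large integer $k\ge m'+4m+1$ and all $n\ge kj$, it gives
\[
\PP[\Omega_{j,n}]\le\exp\big(-c2^{-4mj}(2^n/r_j)^\kappa\big)\le\exp\big(-c2^j2^{\kappa(n-kj)}\big).
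\]
Let $\mathcal R$ be the supremum of $1$ and of the numbers $2^{n-kj}$ for which $\Omega_{j,n}$ occurs. Summing the last bound gives $\PP[\mathcal R\ge2^i]\le C\exp(-c2^{\kappa i})$. Hence $\EE\exp(c\mathcal R^\kappa)\le C$ for a smaller $c$.

If $2^{n-kj}>\mathcal R$, then $\Omega_{j,n}$ does not occur. Also $\ve r_j\le2D2^{(m'-k)j}\le2^{-mj}$, since $k$ is large. By \eqref{imp}, $\sup|u^\ve-u|<2^{-j}$. Taking the largest such $j$ gives $\sup|u^\ve-u|\le C(\ve\mathcal R)^{1/k}$. If there is no such $j$, then $\ve\mathcal R\ge c$ and the bound is trivial.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Extend $u$ to $\RR^{d+1}$, and put $f=u_t+\Fb(D^2u)$. Then $f\in C^{0,\theta}$, and $f=0$ in $U_T$. Let $V=B_D\times(0,T]\supseteq U_T$, and let $v$ solve $v_t+F^\ve(D^2v,\cdot)=f$ in $V$ with $v=u$ on $\partial_pV$. Comparison gives
\begin{equation}\label{bdry}
\sup_{U_T}|u^\ve-u|\le2\sup_V|v-u|,\qquad|v-u|\le C\min\{t,D^2-|x|^2\}.
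\end{equation}
Let $\rho=\ve^{1/(1+\theta)}$, $K=\sup|D^2u|$ and $S=C\ve^{-2}$. By \eqref{HF},
\[
\mathcal D:=\sup_{z\in V}\ \sup_{|M|\le K}|(F^\ve)_\rho(M,z)-\Fb(M)|\preceq\ve/\rho=\rho^\theta.
\]
Suppose that $u-v-ht$ attains its maximum over $\overline V$ at a point $z$ with $Q_\rho(z)\subseteq V$. Let $P$ be the Taylor polynomial of $u-ht$ at $z$. It differs from $u-ht$ by at most $C\rho^{2+\theta}$ in $Q_\rho(z)$. By Lemma \ref{basic}(ii),
\[
u_t(z)-h+(F^\ve)_\rho(D^2u(z),z)\ge f(z)-C_1\rho^\theta,
\]
and so $h\le\mathcal D+C_1\rho^\theta$. For $h=\mathcal D+2C_1\rho^\theta$, the maximum is therefore attained within distance $\rho$ of $\partial_pV$. By \eqref{bdry}, $u-v\le hT+C\rho\preceq\rho^\theta$. The bound for $v-u$ is symmetric.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
\emph{Step 1: regularity of $u$.} Since $\Fb$ is convex or concave, $u$ is locally $C^{2,\gamma}$. If $\partial U$ and $g$ are $C^3$, comparison gives $|u(x,t)-g(x,0)|\le Ct$. So $u$ is within $Ct$ of an affine function in $U_T\cap Q_{\sqrt t}(x,t)$. The rescaled interior and lateral boundary $C^{2,\gamma}$ estimates \cite{Kr,W} then show that $D^2u$ is bounded, as asserted in the theorem.

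In general, let $K=\sup|D^2u|$ and $\varrho(z)=\dist(z,\partial_pU_T)$. By Lemma \ref{holder}, the spatial difference quotients of $u$ solve linear equations with H\"older coefficients. The Schauder estimates at scale $\varrho(z)$ give
\begin{equation}\label{D3}
|D^2u(z')-D^2u(z)|\le C\dist(z,z')/\varrho(z)\quad\text{for }z,z'\in U_T.
\end{equation}
When $\dist(z,z')\ge c\varrho(z)$, this follows simply from $|D^2u|\le K$.

\emph{Step 2: decomposition of the correctors.} Let $S=(5+T)\ve^{-2}$ and
\[
\varphi_M(x,t)=\ve^2\phi_M^{-5/\ve^2}(x/\ve,t/\ve^2).
\]
Let $\mathcal N$ be an $\ve$-net of $\{|M|\le K\}$ with at most $CS^C$ elements. By \eqref{Hsup} and Proposition \ref{lipM}, there is $\BB\preceq1$, $\BB\ge1$, with the following property. For all $M,M'\in\mathcal N$, $z\in\overline{U_T}$ and $\ve\le r\le1$, we have $\sup_{Q_1(z)}|\varphi_M|\le\BB\ve$, and $\chi=\varphi_{M'}-\varphi_M$ satisfies
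\begin{equation}\label{chi}
\frac1\ve\sup_{Q_1(z)}|\chi|+\frac{\Ex(\chi,Q_r(z))}{\ve r}+\sup_{Q_1(z)}\big(|D^2\chi|+|\chi_t|\big)\le\BB|M-M'|.
\end{equation}
Let $\mathcal K_r$ be a parabolically scaled mollifier, even in $x$, such that $\mathcal K_rf(z)$ is an average of $f$ over $Q_{r/2}(z)$. It preserves affine functions. Put $r_j=2^j\ve$ for $0\le j\le J$, where $\frac12<r_J\le1$. Define
\[
\Pi_0=I-\mathcal K_{r_1},\qquad\Pi_j=\mathcal K_{r_j}-\mathcal K_{r_{j+1}}\quad(0<j<J),\qquad\Pi_J=\mathcal K_{r_J}.
\]
These operators sum to the identity, and $\Pi_j$ annihilates affine functions for $j<J$. In $\overline{U_T}$ we have
\begin{equation}\label{LP}
r_j^{-2}|\Pi_j\chi|+r_j^{-1}|D\Pi_j\chi|+|D^2\Pi_j\chi|+|\partial_t\Pi_j\chi|\le C\BB\,\frac\ve{r_j}\,|M-M'|.
\end{equation}
This follows from the first term of \eqref{chi} for $j=J$, from the second for $0<j<J$, and from the third for $j=0$.

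\emph{Step 3: gluing.} For each $j$, take a smooth partition of unity $\{\xi_{j,i}\}_i$ at parabolic scale $r_j$ with bounded overlap. If the support of $\xi_{j,i}$ meets $U_T$, choose a point in the intersection. Let $M_{j,i}\in\mathcal N$ be within $\ve$ of the value of $D^2u$ there. Define
\[
\Phi=\sum_{j=0}^J\sum_i\xi_{j,i}\,\Pi_j\varphi_{M_{j,i}}.
\]
Then $|\Phi|\le C\BB J\ve$ in $\overline{U_T}$. Fix $z\in U_T$, and take $M\in\mathcal N$ within $\ve$ of $D^2u(z)$. Near $z$,
\[
\Phi-\varphi_M=\sum_{j,i}\xi_{j,i}\,\Pi_j(\varphi_{M_{j,i}}-\varphi_M).
\]
By \eqref{D3}, the terms which contribute at $z$ have $|M_{j,i}-M|\le Cr_j/\varrho(z)$. So \eqref{LP} gives
\[
|D^2(\Phi-\varphi_M)(z)|+|(\Phi-\varphi_M)_t(z)|\le C\BB J\ve/\varrho(z).
\]
The equations for $\varphi_M$ and $u$ now yield
\[
\big|(u+\Phi)_t+F^\ve(D^2(u+\Phi),\cdot)\big|\le C\BB J\ve/\varrho\quad\text{in }U_T.
\]
Let $b_0\in C^2(U)\cap C(\overline U)$ be nonnegative, and equal to $\dist(x,\partial U)^{1/2}$ near $\partial U$. For large $C$, the bounded function $b=b_0+2\sqrt t+Ct$ satisfies $b_t+\MM^-(D^2b)\ge1/\varrho$. Comparing $u^\ve$ with $u+\Phi\pm C\BB J\ve(1+b)$, we obtain $\sup|u^\ve-u|\le C\BB J\ve\preceq\ve$.
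\end{proof}

\section{The Proof of Theorem \ref{sharp}}\label{sec:ex}
The first two examples use the same noise. Let $\{s_j\}$ be those points of a Poisson process on $\RR$ which have no other point within distance $\frac14$. Let $\theta_j$ be independent uniform angles. Let $0\le\chi_0\le1$ be a nonzero smooth function supported in $(-\frac18,\frac18)$, and put
\[
\xi(s)=\sum_je^{i\theta_j}\chi_0(s-s_j).
\]
This process is stationary, smooth, bounded by $1$, rotation invariant in law, and has range of dependence less than $1$.

Let $k$ be a real, compactly supported function of one sign with $\|k\|_{L^2}\le C$. Given the points $s_j$, the integral $I=\int k\xi$ has the form $\sum c_je^{i\theta_j}$ with $\sum c_j^2\le C$. So $\PP[|I|>N]\le Ce^{-cN^2}$. If in addition $|k|\ge ch$ on an interval of length $ch^{-2}$, with $h$ small, then $\EE\sum c_j^2\ge c$. Comparing the second and fourth moments then gives
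\begin{equation}\label{lower}
\EE|\re I|\ge c.
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Let $F=-\tr M-\re\xi(s)$. By symmetry, $\Fb(0)=0$. By Duhamel's formula, $w(0,0)=\int_0^{R^2}k_0(s/R^2)\re\xi(-s)\,ds$. Here $k_0(t)$ is the value at $(0,t)$ of the Dirichlet heat flow in $B_1$ started from $1$, so $c\le k_0\le1$ on $[0,1]$. Now apply \eqref{lower} with $h=1/R$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Put $h=\ve^{1/2}$, $N=|\log\ve|$, $\delta=N^{-4}$ and $\tau_N(p)=\max\{-N,\min\{p,N\}\}$. Define
\[
F(M,y,s)=-\tr M-\delta h\sin\Big(\frac{M_{22}}h\Big)\tau_N\Big(\frac{M_{11}}h\Big)-\delta|M_{12}|-\re\big(\xi(s)e^{ihy_1}\big).
\]
The nonlinear terms have Lipschitz constant $C\delta N$, so (F1)--(F4) hold for small $\ve$.

Let $M=b\,e_2\otimes e_2$. The solution of $\phi_t+F(M+D^2\phi,\cdot)=-b$ with zero initial data depends only on $(y_1,s)$. It changes sign with $\xi$, so its mean is zero. By $(H_1)$, $\Fb(M)=-b$. Hence $u=g$.

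We look for an approximate solution of the form $u+h^3Z(x/h,t/h^2)$. In the rescaled variables, which we again call $(x,t)$, the equation reads
\begin{equation}\label{Zeq}
Z_t-\Delta Z=\delta\sin(x_2+\partial_{22}Z)\,\tau_N(\partial_{11}Z)+\delta|\partial_{12}Z|+h^{-1}\re\big(\xi(t/h^2)e^{ix_1}\big).
\end{equation}
Let $q_0$ and $q_1$ vanish at $t=0$ and solve $q_0'+q_0=h^{-1}\xi(t/h^2)$ and $q_1'+2q_1=-q_0$. Put
\[
Z_0=\re(q_0e^{ix_1}),\qquad Z_1=\sin x_2\,\re(q_1e^{ix_1}).
\]
Both $q_0(t)$ and $q_1(t)$ are integrals of the kind considered above, with kernels built from $e^{-t}$ and $e^{-2t}-e^{-t}$. So $\EE|q_1(t)|\ge c$ for $t\ge1$. Since $q_0$ is $C/h$-Lipschitz, the event $\Omega_0=\{\sup_{[0,h^{-2}]}|q_0|\le N/2\}$ has probability at least $1-\ve^{10}$. We work on $\Omega_0$, where also $|q_1|\le N$.

The function
\[
f=\sin x_2\,\partial_{11}Z_1+\cos x_2\,\partial_{22}Z_1\,\partial_{11}Z_0+|\partial_{12}Z_1|
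\]
is periodic and $CN^2$-Lipschitz in $x$. Its spatial mean is $\overline f(t)=(2/\pi)^2|q_1(t)|$. Let $Z_2$ solve $(Z_2)_t-\Delta Z_2=f-\overline f$ with zero initial data. The heat kernel bounds on the torus give $|Z_2|+|D^2Z_2|\le CN^2$.

For $Z=Z_0+\delta Z_1+\delta^2Z_2$ we have $|\partial_{11}Z|\le N$, so the truncation is inactive. By Taylor expansion, the left side of \eqref{Zeq} minus the right side equals $-\delta^2\overline f+O(\delta^3N^3)$. In the original variables, $v=u+h^3Z(x/h,t/h^2)$ therefore satisfies $|v-u|\le Ch^3N$ and
\[
v_t+F^\ve(D^2v,\cdot)\le-\mu(t)+Ch\delta^3N^3,\qquad\mu(t):=h\delta^2\,\overline f(t/h^2)\ge0.
\]
The function $b_0=(1-|x|^2)^2$ satisfies $\MM^+(D^2b_0)\le C_1b_0$ in $B_1$. Hence
\[
v+b_0(x)\int_0^te^{-C_1(t-s)}\mu(s)\,ds-Ch\delta^3N^3t-Ch^3N
\]
is a subsolution of \eqref{homeq} which lies below $g$ on $\partial_pU_T$. Evaluating at $(0,1)$ and taking expectations over $\Omega_0$, we get
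\[
\EE\sup_{U_T}|u^\ve-u|\ge ch\delta^2-Ch\delta^3N^3-Ch^3N\ge c\,\ve^{1/2}N^{-8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $\mathcal H=\partial_t-\Delta$. For $\varphi_0\in C_c^\infty(\RR^{d+1})$, integration by parts gives
\[
\int(\mathcal H^2\varphi_0)\,\partial_1\partial_t\varphi_0=\int\varphi_0\,\partial_1\partial_t(\partial_t^2+\Delta^2)\varphi_0.
\]
The operator on the right is symmetric and nonzero. So we can choose $\varphi_0$, supported in the Euclidean ball of radius $\frac1{20}$, for which this integral is nonzero. Let $\varphi$ be the sum of the translates of $\varphi_0$ to those points of a Poisson process on $\RR^{d+1}$ which have no other point within distance $\frac1{10}$. For small $\delta>0$, put
\[
\phi=\delta\mathcal H\varphi,\qquad a=\frac{1+\phi_t}{1+\Delta\phi},\qquad F(M,z)=-a(z)\tr M.
\]
Then (F1$^*$) and (F2)--(F5) hold. The bounded function $(\tr M)\phi$ solves \eqref{cell} with right side $-\tr M$. By Lemma \ref{basic}(iii), $\Fb(M)=-\tr M$. Hence $u=g$.

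Let $f_\delta=2\delta^{-1}(a-1)\partial_1\partial_t\varphi$, and let a superscript $\ve$ on $a,\phi,f_\delta,\partial_1\varphi$ denote evaluation at $(x/\ve,t/\ve^2)$. A direct computation shows that
\[
v^\ve=u+\ve^2x_1\phi^\ve+2\delta\ve^3(\partial_1\varphi)^\ve\quad\text{solves}\quad v^\ve_t-a^\ve\Delta v^\ve=-\ve\delta^2f_\delta^\ve.
\]
So $(u^\ve-v^\ve)/(\ve\delta^2)$ solves \eqref{homeq} for the operator $F'=-a\tr M-f_\delta$, with boundary values $O(\ve)$. By linearity, the effective operator of $F'$ is $-\tr M-\mu_\delta$, where $\mu_\delta=-\lim_r\EE F'_r(0,0)$. By Theorem \ref{main}(a), $(u^\ve-u)/(\ve\delta^2)$ converges almost surely to the solution of $\mathcal Hv=\mu_\delta$ with zero boundary values.

It remains to check that $\mu_\delta\ne0$ for small $\delta$. As $\delta\to0$, we have $a\to1$ and $f_\delta\to f_0=2(\mathcal H^2\varphi)\partial_1\partial_t\varphi$ uniformly. For fixed $r$, the quantity $-F_r'(0,0)$ therefore tends to an average of $f_0$ with a deterministic weight. By \eqref{unif}, the limit defining $\mu_\delta$ is uniform in $\delta$. Hence $\mu_\delta\to\EE f_0(0)$, which is nonzero by the choice of $\varphi_0$.
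\end{proof}

\end{document}
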